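# Dimension-free global convergence of Rényi moment matching for all log-concave targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilmeau, Chouzenoux and Elvira minimize the Rényi divergence of order $\alpha\in(0,1)$ by relaxed moment matching. They prove a geometric rate when the target belongs to the approximating family and the iterates stay in a compact set. For the Gaussian family, we prove global geometric convergence for every log-concave target, with no assumption on the iterates. The bound is explicit and depends only on $\alpha$, the step sizes and the initial objective gap. We determine the worst-case asymptotic rate constant within a factor of two. We also prove global guarantees for the Monte Carlo algorithm and for diagonal Gaussians.

## 1. The problem and previous results

Fix $\alpha\in(0,1)$ and put $\beta=1-\alpha$. For a probability density $\pi$ on $\mathbb R^d$ and a nondegenerate Gaussian density $q$, let

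$$f(q)=-\frac1\beta\log\int\pi^\alpha q^\beta\ \ge 0,\qquad \mu_q=\frac{\pi^\alpha q^\beta}{\int\pi^\alpha q^\beta}.$$

Thus $f(q)$ is the Rényi divergence $RD_\alpha(\pi,q)$. Write $z=(1,x)\in\mathbb R^{d+1}$, with coordinates indexed from $0$, and set

$$X(q)=\mathbb E_q[zz^\top],\qquad Y(q)=\mathbb E_{\mu_q}[zz^\top].$$

For Gaussians and without a regularizer, Algorithm 1 of [1] is

$$X(q_{k+1})=(1-\tau_k)X(q_k)+\tau_kY(q_k),\qquad \tau_k\in(0,1].\tag{1}$$

The objective is not convex in the natural parameters, even when $\pi$ is Gaussian.

**Results for this algorithm.** For $\alpha<1$, the following are the strongest guarantees I know.

- Guilmeau, Chouzenoux and Elvira [1] treat general exponential families. They prove that the objective decreases. Assuming that the iterates stay in a compact set, they prove that limit points are stationary (Proposition 13). If in addition $\pi$ belongs to the family, they obtain a geometric rate with unspecified constants (Proposition 15).
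- For the Monte Carlo version, [1, Proposition 16] shows that the gradients tend to zero in probability. It assumes compactness and a mean-square error bound for the sampler.
- Daudel, Douc and Roueff [2] prove monotonicity for wider families.
- Bertholom, Douc and Roueff [3] give sufficient conditions for geometric convergence to a *local* minimizer. They also prove almost sure convergence of an unbiased variant to a local minimizer. Their sequel [4] gives further guarantees and studies a sample average approximation. My description of [3, 4] rests on their abstracts.

**The reverse KL divergence.** For the different objective $\mathrm{KL}(q\|\pi)$, global rates are known for smooth, strongly log-concave targets [5, 6]. For natural-gradient updates, Lai and Chen [6] obtain $O(\kappa^2\log(\Delta_0/\varepsilon))$ iterations, where $\kappa$ is an affine-invariant condition number and $\Delta_0$ is the initial gap. They show that $\kappa^2$ is sharp for their step size.

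**Convex geometry.** Our uniqueness statement is related to the (B)-theorem [7], to the uniqueness of the maximal Gaussian measure position [8], and to the non-symmetric (B)-theorem of Paouris and Pathak [9]. We use the $L^2$ method of [7] and Klartag's improved Lichnerowicz inequality [10].

## 2. New results

From now on, $\pi$ is **any log-concave probability density** on $\mathbb R^d$. It need not be smooth, strongly log-concave or everywhere positive. Gradients, Hessian eigenvalues and distances refer to the Fisher metric. Put

$$\Delta(q)=f(q)-\inf f,\qquad \Delta_k=\Delta(q_k),\qquad t_k=\tau_0+\dots+\tau_{k-1}.$$

**Theorem 1.**

(a) The function $f$ has exactly one stationary point $q_*$, which is its global minimizer. The smallest eigenvalue $\lambda(\pi)$ of the Hessian at $q_*$ satisfies
$$\lambda(\pi)\ge(1-\sqrt\beta)^2\ge\alpha^2/4.$$

(b) Every Gaussian $q$ satisfies
$$\|\operatorname{grad}f(q)\|^2\ge\frac{\alpha^2}{14}\min\Big\{\Delta(q),\frac\alpha8\Big\}.$$
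If $\Delta(q)\le\alpha/8$, then $\operatorname{dist}(q,q_*)^2\le56\,\Delta(q)/\alpha^2$.

(c) For every $q_0$ and all step sizes in $(0,1]$, the iteration (1) satisfies
$$\Delta_{k+1}\le\Delta_k-\frac{\tau_k\alpha^2}{32}\min\Big\{\Delta_k,\frac\alpha8\Big\},\qquad \Delta_k\le\Delta_0\exp\Big(\frac{8\Delta_0}{\alpha}-\frac{\alpha^2t_k}{32}\Big).$$

(d) If $\sum\tau_k=\infty$, then $q_k\to q_*$. If $\tau_k\equiv\tau$, then $\limsup_k\Delta_k^{1/k}\le(1-\tau\lambda(\pi))^2$.

With unit steps, $\Delta_k\le\varepsilon$ therefore holds once

$$k\ge\frac{32}{\alpha^2}\Big(\frac{8\Delta_0}{\alpha}+\log\frac{\Delta_0}{\varepsilon}\Big).$$

The dimension and the target enter only through $\Delta_0$. When $\pi$ is Gaussian, the case covered by [1, Proposition 15], formula (4) below gives $\lambda(\pi)=\alpha$.

The next result shows how little room remains.

**Theorem 2.**

(a) Taking the infimum over all dimensions and all log-concave targets,
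$$\frac{\alpha^2}{(1+\sqrt\beta)^2}\le\inf_\pi\lambda(\pi)\le\frac{\alpha^2}{1+\beta}.$$
The two sides differ by a factor of at most two. Moreover, for every $\pi$, constant step $\tau$ and fixed $k$,
$$\limsup_{q_0\to q_*}\Delta_k/\Delta_0\ge(1-\tau\lambda(\pi))^{2k}.$$

(b) For $\pi=\mathcal N(0,1)$, there are initial points with arbitrarily large $\Delta_0$ for which $\Delta_k\ge\Delta_0-\alpha^2t_k/(2\beta^2)$ for all $k$. Hence the linear dependence of the iteration count on $\Delta_0$ is necessary.

The Monte Carlo algorithm [1, Algorithm 2] draws $N_k$ independent points $x_i\sim q_k$ and replaces $Y(q_k)$ in (1) by

$$\widehat Y=\frac{\sum_iw_iz_iz_i^\top}{\sum_iw_i},\qquad w_i=\Big(\frac{\pi(x_i)}{q_k(x_i)}\Big)^\alpha .$$

We set $\widehat Y=X(q_k)$ if all weights vanish. Fix $p\in(1,2]$ with $p<1/\alpha$. Define $p'$ by $1/p'=1/p-\alpha$, and let $K=\|1+|\xi|^2\|_{L^{p'}}$ for $\xi\sim\mathcal N(0,I_d)$. For fixed $p$ and $\alpha$, we have $K=O(d)$.

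**Theorem 3.** Run the Monte Carlo algorithm with deterministic sample sizes $N_k$ and steps $\tau_k\in(0,1/2]$.

(a) Let $0<\varepsilon\le\alpha/8$ and $T\in\mathbb N\cup\{\infty\}$. With probability at least
$$1-\Big(\frac{136K^2e^{2f(q_0)+2}}{\alpha\sqrt\varepsilon}\Big)^p\sum_{k<T}N_k^{1-p},$$
every integer $k\le T$ satisfies
$$\Delta_k\le\max\Big\{\varepsilon,\ \Delta_0\exp\Big(\frac{8\Delta_0}\alpha-\frac{\alpha^2t_k}{256}\Big)\Big\}.$$

(b) If $\sum\tau_k=\infty$ and $\sum N_k^{1-p}<\infty$, then almost surely either $q_k\to q_*$ or $f(q_k)\to\infty$. In particular, $q_k\to q_*$ almost surely on the event in (a) with $T=\infty$.

Theorem 3 assumes neither compactness nor finite variance of the weights. Finally, we treat the family used in the regression experiment of [1].

**Theorem 4.** Restrict $f$ to Gaussians with diagonal covariance, and in (1) match only the moments of $x_i$ and $x_i^2$. Then $f$ has exactly one stationary point. For every initial point and constant step $\tau\in(0,1]$, the iterates converge geometrically to this global minimizer, at a rate that may depend on $\pi$.

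**Scope.** Unlike [1], we treat only Gaussian families and no regularizer. Section 6 shows that Theorem 1(a) is false for general convex regularizers. The sample sizes required by Theorem 3 are exponential in $f(q_0)$. For small $\alpha$, the optimal coefficient of $\Delta_0$ in the iteration count is left between orders $\alpha^{-2}$ and $\alpha^{-3}$.

## 3. Geometry and one-step descent

A density is *$\beta$-strongly log-concave* if its product with $e^{\beta|x|^2/2}$ is log-concave.

The map $q\mapsto X(q)$ identifies the Gaussians with the convex set $\{X\succ0:X_{00}=1\}$, and

$$\log q(x)=-\tfrac12z^\top X^{-1}z-\tfrac12\log\det X+\text{const}.\tag{2}$$

A log-concave density is bounded. Hence $\mu_q$ has Gaussian tails, $f$ and $Y$ are smooth, and we may differentiate under the integral sign. Since $\mu_q$ has a density, $Y(q)\succ0$, so (1) is well defined.

Tangent vectors are symmetric matrices $H$ with $H_{00}=0$. The derivative of $\log q$ along $H$ and the Fisher metric are

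$$g_H=\tfrac12z^\top X^{-1}HX^{-1}z-\tfrac12\operatorname{tr}(X^{-1}H),\qquad \|H\|_X^2=\operatorname{Var}_qg_H=\tfrac12\operatorname{tr}\big[(X^{-1}H)^2\big].$$

We have $df(H)=-\mathbb E_{\mu_q}g_H=\langle H,X-Y\rangle_X$. Therefore

$$\operatorname{grad}f=X-Y.\tag{3}$$

Write $G=\|\operatorname{grad}f\|$.

In natural parameters, $q_\theta=e^{\langle\theta,\Gamma\rangle-A(\theta)}$ and $f=A(\theta)-\beta^{-1}\log\int\pi^\alpha e^{\beta\langle\theta,\Gamma\rangle}$. The Hessian at a stationary point does not depend on coordinates. Differentiating twice shows that, at such a point,

$$\operatorname{Hess}f(H,H)=\operatorname{Var}_qg_H-\beta\operatorname{Var}_{\mu_q}g_H.\tag{4}$$

In particular, its eigenvalues are at most $1$.

**Whitening.** Applying one invertible affine map to both $\pi$ and $q$ preserves $f$, the metric and log-concavity. It also commutes with both algorithms. So at any given $q$ we may assume $q=\mathcal N(0,I)$, that is, $X=I$. Then $\mu_q$ is $\beta$-strongly log-concave. If it has mean $a$ and covariance $C$, then

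$$R:=Y-I=\begin{pmatrix}0&a^\top\\a&B\end{pmatrix},\qquad B=C+aa^\top-I,\qquad G^2=\tfrac12\|R\|_F^2=|a|^2+\tfrac12\|B\|_F^2.\tag{5}$$

**Lemma 5.** The sublevel sets of $f$ are compact.

*Proof.* Hölder's inequality on a Borel set $S$ and on its complement gives
$$\int\pi^\alpha q^\beta\le\pi(S)^\alpha+q(S^c)^\beta.$$
Let $q_j=\mathcal N(m_j,\Sigma_j)$ leave every compact set. It suffices to show that $\int\pi^\alpha q_j^\beta\to0$ along a subsequence.

Suppose first that the least eigenvalue $\sigma_j^2$ of $\Sigma_j$ tends to $0$ along a subsequence. Let $S_j$ be the slab of half-width $\sqrt{\sigma_j}$ about $m_j$, normal to the corresponding eigenvector. Then $q_j(S_j^c)\to0$. Also $\pi(S_j)\to0$, because $S_j$ meets each fixed ball in a set of vanishing volume.

Otherwise $\sigma_j$ is bounded below. Along a subsequence, either $\det\Sigma_j\to\infty$, or $\Sigma_j$ is bounded and $|m_j|\to\infty$. In both cases the $q_j$-measure of each fixed ball tends to $0$. Take $S$ to be the complement of an arbitrarily large ball. ∎

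Let $\varphi(y)=y^2/(1+y)$, which is increasing on $[0,\infty)$.

**Lemma 6.** Work in whitened coordinates.

(i) The exact update $q'$ with step $\tau\in(0,1]$ satisfies $f(q')\le f(q)-\frac\tau4\varphi(\|R\|_F)$.

(ii) Suppose $\tau\le1/2$ and $Y$ is replaced by some $\widehat Y\succeq0$ with $\widehat Y_{00}=1$. Then
$$f(q')\le f(q)-\frac\tau{16}\varphi(\|R\|_F)+\frac{9\tau}8\|\widehat Y-Y\|_F^2.$$

*Proof.* In case (i), put $\widehat Y=Y$. Let $\widehat R=\widehat Y-I$ have eigenvalues $r_i\ge-1$, and let $e_i$ be the diagonal entries of $\widehat Y-Y$ in an orthonormal eigenbasis of $\widehat R$. In both cases $X'=I+\tau\widehat R\succ0$. Jensen's inequality and (2) give

$$\begin{aligned}f(q')-f(q)&=-\tfrac1\beta\log\mathbb E_{\mu_q}(q'/q)^\beta\le\mathbb E_{\mu_q}\log(q/q')\\&=\tfrac12\log\det X'+\tfrac12\operatorname{tr}\big[(X'^{-1}-I)Y\big]\\&=-\frac12\sum_i\Big[\tau r_i-\log(1+\tau r_i)+\tau\,\frac{(1-\tau)r_i^2-r_ie_i}{1+\tau r_i}\Big].\end{aligned}$$

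For (i), use $e_i=0$ and $y-\log(1+y)\ge y^2/(2+2|y|)$. Each bracket is at least $\tau r_i^2/(2+2\|R\|_F)$.

For (ii), use $y\ge\log(1+y)$ together with
$$(1-\tau)r_i^2-r_ie_i\ge r_i^2/4-e_i^2,\qquad \tfrac12\le1+\tau r_i\le1+\|\widehat R\|_F.$$
This gives $f(q')-f(q)\le-\frac\tau8\varphi(\|\widehat R\|_F)+\tau\|\widehat Y-Y\|_F^2$. Conclude with the triangle inequality and $\varphi(y+y')\le2\varphi(y)+2y'^2$. ∎

## 4. A variance inequality

We use the following result of Klartag [10, Theorem 1.3]. If $\mu$ is $\beta$-strongly log-concave, then $\beta\|\operatorname{Cov}\mu\|_{op}\le1$, and every locally Lipschitz $h$ satisfies

$$\operatorname{Var}_\mu h\le\sqrt{\|\operatorname{Cov}\mu\|_{op}/\beta}\ \ \mathbb E_\mu|\nabla h|^2.\tag{6}$$

**Lemma 7.** Let $\mu$ be $\beta$-strongly log-concave, and let $s\in(0,1]$ satisfy $\beta\|\operatorname{Cov}\mu\|_{op}\le s^2$. For a polynomial $g$ of degree at most two, put
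$$U=\tfrac12\mathbb E_\mu|\nabla g-\mathbb E_\mu\nabla g|^2,\qquad W=|\mathbb E_\mu\nabla g|^2.$$
Then
$$\beta\operatorname{Var}_\mu g\le\frac{2s}{1+s}\,U+W,\tag{7}$$
$$\beta\operatorname{Var}_\mu g\le\big(1-(1-s)^2\big)(U+W).\tag{8}$$

*Proof.* Both right-hand sides are nondecreasing in $s$, so we may take $s^2=\beta\|\operatorname{Cov}\mu\|_{op}$. The convolution $\mu*\mathcal N(0,\epsilon I)$ is $\beta/(1+\beta\epsilon)$-strongly log-concave, and its moments converge to those of $\mu$ as $\epsilon\to0$. We may therefore assume $\mu=e^{-V}$, with $V$ smooth and $\nabla^2V\succeq\beta I$.

Let $Lu=\operatorname{tr}\nabla^2u-\nabla V\cdot\nabla u$. We use two standard facts [7, 11]. First, the functions $Lu$ with $u\in C_c^\infty$ are dense in the mean-zero subspace of $L^2(\mu)$. Second, such $u$ satisfy Bochner's formula
$$\mathbb E(Lu)^2=\mathbb E\|\nabla^2u\|_F^2+\mathbb E\langle\nabla^2V\nabla u,\nabla u\rangle .$$

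Put $h=-Lu$, $w=\mathbb E\nabla u$ and $v=\mathbb E|\nabla u-w|^2$. The constant in (6) equals $s/\beta$. Applying (6) to each $\partial_iu$ in Bochner's formula gives
$$\mathbb Eh^2\ge\frac\beta s\,v+\beta(v+|w|^2).$$
As in [10], integration by parts gives $w=\mathbb E[h\,(x-\mathbb Ex)]$. Cauchy–Schwarz then yields
$$\mathbb Eh^2\ge\beta|w|^2/s^2.$$
Average these two bounds with weights $\omega\in(0,1]$ and $1-\omega$:
$$\mathbb Eh^2\ge\beta(A_1v+A_2|w|^2),\qquad A_1=\frac{\omega(1+s)}s,\quad A_2=\omega+\frac{1-\omega}{s^2}.$$

Now $\mathbb E[gh]=\mathbb E[\nabla g\cdot\nabla u]$. Splitting both gradients into their means and fluctuations, we get
$$(\mathbb E[gh])^2\le\big(\sqrt{2Uv}+\sqrt W\,|w|\big)^2\le\Big(\frac{2U}{A_1}+\frac W{A_2}\Big)\frac{\mathbb Eh^2}{\beta}.$$
By density, $\beta\operatorname{Var}g\le2U/A_1+W/A_2$.

The choice $\omega=1$ gives (7). For (8), take $\omega=2/((1+s)(2-s))\le1$. Then $2/A_1=1/A_2=s(2-s)$. ∎

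## 5. Proof of Theorem 1

### Part (a)

At a stationary point, in whitened coordinates, $a=0$ and $C=I$. For $g=b\cdot x+\frac12x^\top Dx+\text{const}$ with $D$ symmetric, this gives
$$U+W=\tfrac12\|D\|_F^2+|b|^2=\operatorname{Var}_qg.$$
By (4), and (8) with $s=\sqrt\beta$, all Hessian eigenvalues are at least $(1-\sqrt\beta)^2$. This holds at *every* stationary point. Part (a) now follows from Lemma 5 and the following standard fact.

**Lemma 8.** Let $f$ be a smooth function with compact sublevel sets on a connected Riemannian manifold. Suppose its Hessian is positive definite at every stationary point. Then the global minimizer is the only stationary point, and every trajectory of the negative gradient flow converges to it.

*Proof.* A minimizer exists by compactness. Each trajectory stays in a compact set, exists for all positive times, and satisfies $\int_0^\infty\|\operatorname{grad}f\|^2dt<\infty$. It therefore has a stationary cluster point. That point is asymptotically stable, so the trajectory converges to it. The basins of the stationary points are thus nonempty, open and disjoint, and they cover the manifold. By connectedness there is only one. ∎

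### Part (b)

By (3), the flow is $\dot X=Y-X$. In the spirit of the Bakry–Émery method [11], we differentiate $G^2$ along it.

**Lemma 9.** Wherever $G\le\alpha^{3/2}/10$, we have $\frac d{dt}G^2\le-\frac{\alpha^2}{14}G^2$.

*Proof.* Whiten at the time considered and use the notation (5). Then $\dot X=R$, and the time derivative of $\log q$ is
$$g=g_R=a\cdot x+\tfrac12x^\top Bx+\text{const}.$$
Hence $\dot Y=\beta\operatorname{Cov}_{\mu_q}(zz^\top,g)$ and $\operatorname{tr}(R\dot Y)=2\beta\operatorname{Var}_{\mu_q}g$. Differentiating $G^2=\frac12\operatorname{tr}[(X^{-1}(Y-X))^2]$ gives
$$\tfrac12\tfrac d{dt}G^2=\beta\operatorname{Var}_{\mu_q}g-G^2-\tfrac12\operatorname{tr}R^3 .$$

Direct computation gives $\operatorname{tr}R^3=\operatorname{tr}B^3+3a^\top Ba$. For this $g$, the quantities in Lemma 7 are
$$U=\tfrac12\operatorname{tr}(BCB)=\tfrac12\big(\|B\|_F^2+\operatorname{tr}B^3-|Ba|^2\big),\qquad W=|(I+B)a|^2.$$
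The terms in $\operatorname{tr}B^3$ cancel, and we obtain the identity

$$\tfrac12\tfrac d{dt}G^2=\big[\beta\operatorname{Var}_{\mu_q}g-U-W\big]+\tfrac12a^\top B(I+B)a.\tag{9}$$

By assumption, $\|B\|_F\le\sqrt2\,G\le0.142\alpha$ and $|a|^2\le0.01$. Since $C\preceq I+B$,
$$\beta\|C\|_{op}\le(1-\alpha)(1+0.142\alpha)\le1-0.8\alpha\le(1-0.4\alpha)^2.$$
So Lemma 7 applies with $s=1-0.4\alpha$. Note that $2s/(1+s)\le1-(1-s)/2$. Averaging (7) and (8) bounds the bracket in (9) by
$$-0.1\,\alpha U-0.08\,\alpha^2(U+W).$$

Next, $C\succeq0.84I$ and $I+B\succeq0.858I$. Hence $U\ge0.42\|B\|_F^2$ and $U+W\ge0.73G^2$. The last term of (9) is at most $0.58G^2\|B\|_F$. Therefore

$$\begin{aligned}\tfrac12\tfrac d{dt}G^2&\le-0.0584\,\alpha^2G^2-0.042\,\alpha\|B\|_F^2+0.58\,G^2\|B\|_F\\&\le-0.0584\,\alpha^2G^2+2.1\,G^4/\alpha\\&\le-0.0374\,\alpha^2G^2 .\end{aligned}$$

The second line maximizes the quadratic in $\|B\|_F$, and the third uses $G^2\le\alpha^3/100$. Since $0.0374>1/28$, the lemma follows. ∎

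Suppose $G(q)\le\alpha^{3/2}/10$. By Lemma 9, the flow started at $q$ remains in this region and satisfies $G_t^2\le G(q)^2e^{-\alpha^2t/14}$. By Lemma 8 it converges to $q_*$. Thus
$$\Delta(q)=\int_0^\infty G_t^2\,dt\le14\,G(q)^2/\alpha^2.$$
In the remaining case, $G(q)^2>\alpha^3/100>(\alpha^2/14)(\alpha/8)$. This proves the first claim of (b).

Now let $\Delta(q)\le\alpha/8$. Along the flow, $\dot\Delta=-G^2$ and $G\ge\alpha\sqrt{\Delta/14}$. The length of the trajectory is therefore
$$\int_0^\infty G_t\,dt\le\int_0^{\Delta(q)}\frac{\sqrt{14}}{\alpha\sqrt y}\,dy=\frac{\sqrt{56\,\Delta(q)}}\alpha .$$
This proves the second claim.

### Part (c)

Put $y^2=\frac{\alpha^2}7\min\{\Delta,\alpha/8\}$ with $y\ge0$. By (b) and (5), $\|R\|_F\ge y$. Also $y^2\le1/56$, so $1+y\le8/7$. Hence

$$\varphi(\|R\|_F)\ge\frac{\alpha^2}8\min\{\Delta,\alpha/8\}.\tag{10}$$

Lemma 6(i) now gives the one-step bound.

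The function $\Psi(y)=\log y+8y/\alpha$ is increasing and concave, and $\Psi'(y)\min\{y,\alpha/8\}\ge1$. As long as $\Delta_{k+1}>0$, it follows that
$$\Psi(\Delta_{k+1})\le\Psi(\Delta_k)-\tau_k\alpha^2/32.$$
Summing and using $\log\Delta_k\le\Psi(\Delta_k)$ gives the exponential bound. If the gap reaches $0$, it stays there.

### Part (d)

If $t_k\to\infty$, then $\Delta_k\to0$. Lemma 5 and uniqueness give $q_k\to q_*$.

The update is $X\mapsto X-\tau\operatorname{grad}f$. Let $v_i$ be the coordinates of $X-X(q_*)$ in an orthonormal eigenbasis of the Hessian, with eigenvalues $\lambda_i\in[\lambda(\pi),1]$. Then

$$\Delta=\tfrac12\sum_i\lambda_iv_i^2+O(|v|^3),\qquad v_i'=(1-\tau\lambda_i)v_i+O(|v|^2).\tag{11}$$

Thus $\Delta_{k+1}\le\big((1-\tau\lambda(\pi))^2+o(1)\big)\Delta_k$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

### Part (a)

The lower bound is Theorem 1(a), since $1-\sqrt\beta=\alpha/(1+\sqrt\beta)$. The claim about $\Delta_k/\Delta_0$ follows from (11) by approaching $q_*$ along an eigenvector for $\lambda(\pi)$.

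For the upper bound, we construct a measure under which a linear function nearly coincides with a quadratic one. Fix $\gamma\in(\beta,1)$ and $\ell\ge1$, and let $c=\sqrt{(1+\gamma)/(1-\gamma)}$. For $(x,y)\in\mathbb R\times\mathbb R^{n+1}$, put $u=|y|-\sqrt n$. Consider the probability density proportional to

$$\exp\Big(-\frac\gamma2(x^2+|y|^2)-(1-\gamma)\sqrt n\,|y|-\ell\,|x-cu|\Big).$$

The function $(1-\gamma)\sqrt n|y|+\ell|x-cu|$ is the maximum of the two functions
$$\big((1-\gamma)\sqrt n\mp\ell c\big)|y|\pm\ell(x+c\sqrt n).$$
Both are convex once $(1-\gamma)\sqrt n\ge\ell c$. The density is then $\gamma$-strongly log-concave.

**Limiting moments.** In polar coordinates, $(x,u)$ has density proportional to
$$\Big[\mathbf 1_{u>-\sqrt n}\,(1+u/\sqrt n)^ne^{-\sqrt nu}\Big]\,e^{-\gamma(x^2+u^2)/2-\ell|x-cu|}.$$
The bracket is at most $1$ and tends to $e^{-u^2/2}$.

Let $n\to\infty$ and then $\ell\to\infty$; all limits below are taken in this order. For the second limit, substitute $x=cu+v/\ell$. By dominated convergence, all moments of $(x,u)$ converge to those of $(cu_\infty,u_\infty)$, where $u_\infty$ is a centered Gaussian with inverse variance $1+\gamma+\gamma c^2=c^2$.

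By rotational symmetry, $\mathbb Ey=0$ and the covariance of $(x,y)$ is $\operatorname{diag}(\sigma_x^2,\sigma_y^2I)$. The moment limits give $\sigma_x^2\to1$ and $\sigma_y^2=\mathbb E(\sqrt n+u)^2/(n+1)\to1$.

**The target.** Let $\mu$ be the density of $(\tilde x,\tilde y)=((x-\mathbb Ex)/\sigma_x,\ y/\sigma_y)$. It has mean $0$ and covariance $I$. It is strongly log-concave with parameter $\gamma\min(\sigma_x^2,\sigma_y^2)$, which eventually exceeds $\beta$. Hence
$$\pi\propto\big(\mu\,e^{\beta|\cdot|^2/2}\big)^{1/\alpha}$$
defines a strongly log-concave probability density. For $q=\mathcal N(0,I)$ we have $\mu_q=\mu$, so $q$ is stationary and $q=q_*$.

**The test direction.** Take
$$g=\tilde x+\frac{|\tilde y|^2-n/\sigma_y^2}{c\sqrt n}=\tilde x+\frac{2u+u^2/\sqrt n}{c\,\sigma_y^2}.$$
Then
$$\operatorname{Var}_qg\to1+2/c^2,\qquad\operatorname{Var}_\mu g\to\operatorname{Var}\big((c+2/c)u_\infty\big)=(1+2/c^2)^2.$$
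By (4),
$$\inf_\pi\lambda(\pi)\le1-\beta\Big(1+\frac2{c^2}\Big)=1-\beta\,\frac{3-\gamma}{1+\gamma}.$$
As $\gamma\downarrow\beta$, the right side tends to $\alpha^2/(1+\beta)$.

### Part (b)

Let $\pi=\mathcal N(0,1)$ and $q=\mathcal N(0,v)$ with $v<1$. Then

$$\mu_q=\mathcal N\Big(0,\frac v{\beta+\alpha v}\Big),\qquad\Delta(q)=\frac{\log(\beta+\alpha v)-\alpha\log v}{2\beta}.$$

Starting from such a point, the iterates stay centered, with $v_k\le v_{k+1}<1$ and $v_{k+1}\le(1+\tau_k\alpha/\beta)v_k$. Hence
$$\Delta_k-\Delta_{k+1}\le\frac\alpha{2\beta}\log\frac{v_{k+1}}{v_k}\le\frac{\tau_k\alpha^2}{2\beta^2}.$$
Finally, $\Delta_0\to\infty$ as $v_0\to0$. ∎

**Remark on regularizers.** In this last example, use the natural parameter $\theta=-1/(2v)$. Then
$$f''(\theta)=\frac1{2\theta^2}-\frac\beta{2(\beta\theta-\alpha/2)^2},$$
which is negative at every sufficiently negative $\theta_1$. Take as regularizer $-f'(\theta_1)\theta$ plus the convex indicator of a short segment of centered Gaussians around $\theta_1$. This regularizer is convex, lower semicontinuous and bounded below. Yet $\theta_1$ is stationary for the regularized objective and is a strict local maximum on the segment.

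## 7. Proof of Theorem 3

**Sampling error.** Condition on the current iterate $q$ and whiten. Put $Z=\mathbb E_qw=e^{-\beta f(q)}\le1$ and $M_i=w_iz_iz_i^\top$, so that $\mathbb EM_i=ZY$.

Since $\mathbb E_qw^{1/\alpha}=1$, Hölder's inequality gives $\mathbb E\|M_i\|_F^p\le K^p$. In particular, $1\le\|Y\|_F\le K/Z$.

Let $\bar M=N^{-1}\sum_iM_i$ and $D=\|\bar M-ZY\|_F$. Symmetrization with independent signs $\epsilon_i$, together with $p\le2$, gives
$$\mathbb ED^p\le\frac{2^p}{N^p}\mathbb E\Big\|\sum_i\epsilon_iM_i\Big\|_F^p\le\frac{2^p}{N^p}\mathbb E\Big(\sum_i\|M_i\|_F^2\Big)^{p/2}\le(2K)^pN^{1-p}.$$

We have $|\bar M_{00}-Z|\le D$. If $D\le Z/2$, then $\widehat Y=\bar M/\bar M_{00}$ and
$$\|\widehat Y-Y\|_F\le\frac{D(1+\|Y\|_F)}{Z/2}\le\frac{4KD}{Z^2}.$$
For $0<\eta\le1$ we have $\eta Z^2/(4K)\le Z/2$, so Markov's inequality gives

$$\mathbb P\big(\|\widehat Y-Y\|_F>\eta\big)\le\Big(\frac{8K^2e^{2f(q)}}\eta\Big)^pN^{1-p}.\tag{12}$$

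**Part (a).** Call a step *good* if $\|\widehat Y-Y\|_F\le\eta:=\alpha\sqrt\varepsilon/17$ in whitened coordinates. By Lemma 6(ii) and (10), a good step satisfies
$$\Delta_{k+1}\le\Delta_k-\frac{\tau_k\alpha^2}{128}\Big(\min\{\Delta_k,\alpha/8\}-\frac\varepsilon2\Big).$$
If $\Delta_k\le\varepsilon$, this gives $\Delta_{k+1}\le\varepsilon$. Otherwise the gap decreases by at least $\frac{\tau_k\alpha^2}{256}\min\{\Delta_k,\alpha/8\}$. The argument with $\Psi$ from Section 5 therefore proves the stated bound as long as all steps are good.

If all steps before step $k$ are good, then $f(q_k)\le f(q_0)+1$. So (12) bounds the probability that step $k$ is the first bad one. Summing over $k<T$ proves (a).

**Part (b).** Fix $F>0$, $\varepsilon\in(0,\alpha/8]$ and $n\in\mathbb N$. Restart the process at the first $k\ge n$ with $f(q_k)\le F$, and apply (a) conditionally with $T=\infty$. Since $\sum\tau_k=\infty$, we obtain
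$$\mathbb P\big(\liminf f(q_k)<F,\ \limsup\Delta_k>\varepsilon\big)\le\Big(\frac{136K^2e^{2F+2}}{\alpha\sqrt\varepsilon}\Big)^p\sum_{k\ge n}N_k^{1-p}.$$
The right side tends to $0$ as $n\to\infty$. Take a countable union over $F$ and $\varepsilon$. Almost surely, $\liminf f(q_k)<\infty$ then implies $\Delta_k\to0$, and hence $q_k\to q_*$. ∎

## 8. Proof of Theorem 4

Whiten at a stationary point by a diagonal affine map. Then $\mu_q$ is centered and $\beta$-strongly log-concave, and its covariance $C$ has unit diagonal. Formula (4) holds for this exponential subfamily. Its scores have the form $g=b\cdot x+\frac12\sum_iD_ix_i^2+\text{const}$, and again $U+W=\operatorname{Var}_qg$. By (8), the Hessian eigenvalues are at least $(1-s)^2$, where $s^2=\beta\|C\|_{op}$.

We claim that $s<1$. The marginal of $\mu_q$ along any unit vector has density $h(t)e^{-\beta t^2/2}$. Here $h$ is log-concave by Prékopa's theorem. It is also integrable, because log-concave densities decay exponentially and so $\pi^\alpha$ is integrable.

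By Caffarelli's contraction theorem [12], the increasing map $S$ transporting $\mathcal N(0,1/\beta)$ to this marginal is $1$-Lipschitz. For independent $\xi,\xi'\sim\mathcal N(0,1/\beta)$, the variance of the marginal is
$$\tfrac12\mathbb E\big(S(\xi)-S(\xi')\big)^2\le1/\beta .$$
Equality would force $S$ to be a translation. Then $\log h$ would be affine on $\mathbb R$, contradicting integrability. This proves the claim.

The diagonal family is closed and connected, so Lemmas 5 and 8 give uniqueness.

For the diagonal Gaussian family and a constant step, [1, Proposition 13(i), (v)] states that $f(q_k)$ is nonincreasing, and that limit points are stationary if the iterates stay in a compact set. Its moment assumption holds because $\mu_q$ has finite, positive coordinate variances. Lemma 5 supplies the compactness, so the iterates converge to the unique stationary point. In moment coordinates the update is again a Fisher gradient step, so the expansion (11) gives a geometric rate. ∎
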